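\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Que}{Question}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DC}{\mathcal{C}_n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Th}{th}
\DeclareMathOperator{\sech}{sech}

\title{Sharp Spectral Gap Thresholds for Tensor Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

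\begin{document}
\maketitle

\begin{abstract}
We determine how large the injective norm of a tensor can be before Glauber dynamics for the associated Ising model, with an arbitrary external field, can slow down. For symmetric tensors of degree $p$ the spectral gap is at least $1-(2p\cot\frac{\pi}{2p}+o(1))\,n^{p/2-1}\|T\|_{\inj}$. For positive semi-definite quartic tensors it is at least $1-(6+o(1))\,n\|T\|_{\inj}$, where Mikulincer and Piana had the constant $56$. Both bounds are asymptotically attained, and beyond the resulting thresholds the gap can be exponentially small. The proof uses a Bochner identity to replace the discrete Hessian of the potential by its Hessian along the sphere.
\end{abstract}

\section{Introduction}
For an Ising model with pair interactions, one spectral quantity suffices to guarantee rapid mixing. Eldan, Koehler and Zeitouni \cite{EKZ} proved that Glauber dynamics has a dimension-free spectral gap whenever the spectrum of the interaction matrix lies in an interval of length less than one. The Curie-Weiss model shows that the length cannot be increased.

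For interactions of higher degree, the injective norm of the interaction tensor takes the place of the operator norm. Mikulincer and Piana \cite{MP} gave an explicit condition on this norm in degree four, and left a factor of about $28$ between it and the threshold they expected. In this paper we find the exact threshold, uniformly over external fields. In brief:
\begin{itemize}
\item We compute the limiting worst-case spectral gap as a function of the injective norm, for symmetric tensors of every degree and for the positive quartic tensors of \cite{MP}.
\item We show that the tensor Curie-Weiss model is not the worst case, even without an external field.
\item We obtain an explicit Hessian criterion for arbitrary potentials, and a larger explicit temperature range for spin glasses.
\end{itemize}

\paragraph{Glauber dynamics and its spectral gap.}
Let $\mu\propto e^{H}$ be a probability measure on $\DC=\{-1,1\}^n$. Glauber dynamics resamples each coordinate, at rate one, from its conditional law given the others. Write $\partial_if(x)=\frac12\big(f(x|_{x_i=1})-f(x|_{x_i=-1})\big)$, and define the local fields and the \emph{discrete Hessian} by
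\[
h_i=\partial_iH,\qquad J_{ij}=\partial_i\partial_jH .
\]
Thus $J_{ii}=0$, and $J_{ij}$ does not depend on $x_i,x_j$. The Dirichlet form and the spectral gap are
\[
\cE_\mu(f)=\sum_i\EE_\mu\big[\var_\mu(f\mid (x_j)_{j\ne i})\big]=\sum_i\EE_\mu\big[\sech^2(h_i)(\partial_if)^2\big],\qquad
\gap(\mu)=\inf_f\frac{\cE_\mu(f)}{\var_\mu(f)} .
\]
The Poincar\'e constant is $1/\gap(\mu)$, and product measures have gap one. Up to absolute constants, the mixing time lies between $\gap(\mu)^{-1}$ and $\gap(\mu)^{-1}\log(1/\min_x\mu(x))$.

\paragraph{Tensor Ising models.}
For a symmetric tensor $T\in(\RR^n)^{\otimes p}$ and $\ell\in\RR^n$, put $T(x)=T(x,\dots,x)$ and
\[
\mu_{T,\ell}(x)\propto\exp\big(T(x)+\langle\ell,x\rangle\big),\qquad \|T\|_*=n^{p/2-1}\|T\|_{\inj}.
\]
Diagonal entries, meaning those with a repeated index, are allowed. A quartic tensor is \emph{positive} if it is positive semi-definite as an $n^2\times n^2$ matrix. For such tensors, \cite[Theorem 1.2]{MP} states that
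\begin{equation}\label{eq:MP}
\gap(\mu_{T,0})\ge 1-56\|T\|_* .
\end{equation}
The same paper shows that the tensor Curie-Weiss model $T(x)=\beta n^{-3}(\sum_i x_i)^4$ mixes slowly once $\|T\|_*=\beta$ exceeds $0.50425$, and suggests that this example is the worst one.

\begin{Que}
What is the best constant in \eqref{eq:MP}, and what replaces it for arbitrary tensors of arbitrary degree?
\end{Que}

\paragraph{Why the discrete Hessian is not enough.}
One might try to bound $\max_x\|J(x)\|_{\op}$ by $\|T\|_*$ and then apply a Hessian criterion. This loses too much. Take $y=n^{-1/2}\sum_ix_i$ and
\[
T(x)=\tfrac\beta n\big(8y^4-8y^2|x|^2+|x|^4\big).
\]
Then $\|T\|_*=\beta$, while $J(1,\dots,1)$ has an eigenvalue $(80+o(1))\beta$. The corresponding eigenvalue for the tensor Curie-Weiss model is $(12+o(1))\beta$. In both cases the eigenvector is $x$ itself. We will show that this direction does not affect the gap, and neither does the discrepancy between discrete and ordinary second derivatives. What remains is the Hessian of $T$ along the sphere of radius $\sqrt n$.

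\paragraph{Contributions.}
Set
\[
K_p=2p\cot\frac{\pi}{2p},\qquad\text{so that}\quad K_2=4,\quad K_3=6\sqrt3,\quad K_4=8+8\sqrt2\approx19.31 .
\]

\begin{Thm}\label{thm:main}
For every $p\ge2$ there is a constant $C_p$ such that the following holds for all $n$, all symmetric $T\in(\RR^n)^{\otimes p}$ and all $\ell\in\RR^n$.
\begin{enumerate}
\item[(i)] $\gap(\mu_{T,\ell})\ge1-\big(K_p+C_pn^{-1/2}\big)\|T\|_*$.
\item[(ii)] If $p=4$ and $T$ is positive, then $\gap(\mu_{T,\ell})\ge1-\min\big\{54,\ 6+C_4n^{-1/2}\big\}\|T\|_*$.
\end{enumerate}
\end{Thm}

Part (ii) improves \eqref{eq:MP} in every dimension. For large $n$, so does part (i), with no positivity assumption. Since $K_p\le4p^2/\pi$, the dependence on the degree is quadratic, whereas the extension sketched in \cite[Section 6]{MP} loses a factor of order $p^22^p$. Neither $K_p$ nor $6$ can be lowered.

\begin{Thm}\label{thm:sharp}
Let $\mathcal T$ be either the class of symmetric tensors of degree $p$, with $K=K_p$, or the class of positive quartic tensors, with $K=6$. For $\beta>0$ let
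\[
\Gamma_n(\beta)=\inf\big\{\gap(\mu_{T,\ell}):\ T\in\mathcal T,\ \|T\|_*\le\beta,\ \ell\in\RR^n\big\}.
\]
If $K\beta<1$, then $\Gamma_n(\beta)\to1-K\beta$. If $K\beta>1$, then $\Gamma_n(\beta)\le e^{-cn}$ for some $c>0$ and all large $n$. For the first class and even $p$, both statements remain true when the infimum is restricted to $\ell=0$.
\end{Thm}

In particular, the threshold for quartic models without a field is exactly $\|T\|_*=1/(8+8\sqrt2)$. For positive tensors our extremal example does use a field. Without one we come close.

\begin{Prop}\label{prop:zerofield}
If $\beta>1/(12-4\sqrt3)\approx0.1972$, then for some $c>0$ and all large $n$ there is a positive quartic tensor with $\|T\|_*\le\beta$ and $\gap(\mu_{T,0})\le e^{-cn}$.
\end{Prop}

So the threshold for positive tensors at $\ell=0$ lies between $1/6$ and $0.1972$, well below the Curie-Weiss value $0.50425$. We do not determine it exactly, nor do we determine the threshold at $\ell=0$ for odd $p$.

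The first step of the proof applies to any potential. For a symmetric matrix $M$, let $M^\circ$ be $M$ with its diagonal set to zero, and let $\Th(M)$ be the result of applying $\tanh$ to each entry of $M^\circ$.

\begin{Thm}\label{thm:general}
For every $H:\DC\to\RR$, the measure $\mu\propto e^H$ satisfies
\[
\gap(\mu)\ge1-\max_x\lmax\big(\Th J(x)\big)\qquad\text{and}\qquad \gap(\mu)\ge1-\tfrac54\max_x\|J(x)\|_{\op}.
\]
\end{Thm}

If $T$ has zero diagonal entries, then $J=\nabla^2T$ and $\|J\|_{\op}\le p(p-1)\|T\|_*$. For $p=4$ this gives $\gap(\mu_{T,\ell})\ge1-15\|T\|_*$ for every $n$.

For random tensors it is better to estimate the Hessian along the sphere directly. Let $g_{i_1\dots i_p}$ be independent standard Gaussians, and define $T$ by
\begin{equation}\label{eq:glass}
T(x)=\beta n^{-(p-1)/2}\sum g_{i_1\dots i_p}x_{i_1}\cdots x_{i_p},
\end{equation}
where the sum runs either over all $p$-tuples or over those with distinct entries.

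\begin{Cor}\label{cor:glass}
Fix $p\ge3$ and $\beta,\delta>0$. With probability tending to one, simultaneously for all $\ell$,
\[
\gap(\mu_{T,\ell})\ge1-2\big(1+\sqrt{\log2}\big)\sqrt{p(p-1)}\,\beta-\delta .
\]
\end{Cor}

For $p=4$ the coefficient of $\beta$ is less than $12.7$. It is $200.928$ in \cite{MP}, where it is computed from the ground state constant $1.794$ of the normalization \eqref{eq:glass}. We do not claim that the corollary is sharp.

\paragraph{Further related works.}
For quadratic $H$, the first inequality of Theorem \ref{thm:general} is due to Guo, Spielman and Zhang \cite{GSZ}, whose proof uses Lorentzian polynomials. Wang \cite{Wang} independently proved a weaker version by the Bochner method, conditioning on all but two spins, and we use the same conditioning. The Bochner method for jump processes was developed in \cite{BCDP}. See \cite{LL} for an account of its recent uses, including criteria for general spin systems in terms of entrywise non-negative influence matrices. Such criteria do not see cancellations between signs, which a hypothesis on the injective norm requires. Our identity is written for an auxiliary dynamics with square-root rates. This choice makes it exact for non-quadratic potentials, with a non-negative remainder that we use to pass to the sphere.

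Beyond the quadratic case, Adhikari, Brennecke, Xu and Yau \cite{ABXY} proved a spectral gap for mixed $p$-spin glasses at sufficiently high temperature. Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV} showed that the Poincar\'e constant is $1+O(\max_x\|J(x)\|_{\op})$ when this maximum is below a small absolute constant. Theorem \ref{thm:general} allows any value below $4/5$. We know of no improvement of \eqref{eq:MP} since \cite{MP}. Our arguments use neither stochastic localization nor the decomposition theorem of that paper.

\paragraph{Overview.}
Section \ref{sec:tensors} bounds the Hessian of a tensor along the sphere. Section \ref{sec:bochner} proves the Bochner identity and Theorem \ref{thm:general}. Section \ref{sec:gap} transfers the identity to the sphere and derives Theorem \ref{thm:main} and Corollary \ref{cor:glass}. The extremal examples are in Section \ref{sec:CW}. The bound with constant $54$, which matters only for small $n$, is proved in Appendix \ref{sec:small}.

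\paragraph{Conventions.}
We assume $n\ge2$, since the gap equals one when $n=1$. The Euclidean norm is $|\cdot|$, and $\|\cdot\|_\HS$ is the Hilbert-Schmidt norm. The symbol $\partial_i$ always denotes a discrete derivative. Ordinary derivatives of a function $P$ on $\RR^n$ are written $\nabla^kP$, with entries $P_{ij},P_{ijk},\dots$. For $x\in\DC$, the projection onto $x^\perp$ is $\Pi_x=I-xx^\top/n$. We often use that the operator norm of a symmetric matrix is at most its largest absolute row sum.

\section{Symmetric tensors and their Hessians}\label{sec:tensors}

\subsection{Derivative bounds}
The injective norm $\|T\|_\inj$ is the maximum of $|T(u_1,\dots,u_p)|$ over unit vectors $u_1,\dots,u_p$. By a theorem of Banach \cite{Banach}, for symmetric $T$ it equals $\max_{|u|=1}|T(u)|$. Hence $n\|T\|_*$ is the maximum of $|T|$ on the sphere of radius $\sqrt n$.

Call a smooth function $P:\RR^n\to\RR$ \emph{$B$-regular} if
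\[
\|\nabla^kP(z)\|_\inj\le Bn^{1-k/2}\qquad\text{for all }z\in[-1,1]^n\text{ and }k=2,3,4,5 .
\]
For $k\le p$ we have $\nabla^kT(z)=\frac{p!}{(p-k)!}T(z,\dots,z,\cdot,\dots,\cdot)$, and higher derivatives vanish. So a symmetric tensor of degree $p$ is $p^5\|T\|_*$-regular.

\subsection{The Hessian along the sphere}
The constant $K_p$ comes from an inequality of Schur \cite{Schur}, whose short proof we recall. Let $\mathsf T_p$ be the Chebyshev polynomial of degree $p$, and set $q_p(t)=-\mathsf T_p\big(t\cos\frac\pi{2p}\big)$. Then $|q_p|\le1$ on $[-1,1]$, $q_p(\pm1)=0$, and $q_p'(1)=-K_p/2$.

\begin{Lem}\label{lem:schur}
If $q$ is a real polynomial of degree at most $p$, with $|q|\le1$ on $[-1,1]$ and $q(\pm1)=0$, then $|q'(1)|\le K_p/2$.
\end{Lem}
\begin{proof}
Take the nodes $t_0=1$, $t_p=-1$, and $t_k=\cos\frac{k\pi}p/\cos\frac\pi{2p}$ for $0<k<p$. They are decreasing, and $-q_p(t_k)=(-1)^k$ for $0<k<p$. Let $L_k$ be the Lagrange basis for these nodes. For $0<k<p$, the number $L_k'(1)$ has sign $(-1)^k$. Therefore
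\[
|q'(1)|=\Big|\sum_{0<k<p}q(t_k)L_k'(1)\Big|\le\sum_{0<k<p}(-1)^kL_k'(1)=-q_p'(1).\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:width}
Let $P$ be a polynomial of degree at most $p$ whose values on the sphere of radius $\sqrt n$ lie in an interval of length $\omega n$. For $x\in\DC$ and unit vectors $u,v\perp x$,
\[
\langle u,\nabla^2P(x)u\rangle-\langle v,\nabla^2P(x)v\rangle\le\tfrac12K_p\,\omega .
\]
\end{Lem}
\begin{proof}
Compare two great circles through $x$ by setting
\[
G(\varphi)=\tfrac1n\Big(P\big(x\cos\varphi+\sqrt n\,u\sin\varphi\big)-P\big(x\cos\varphi+\sqrt n\,v\sin\varphi\big)\Big).
\]
This is a trigonometric polynomial of degree at most $p$, with $|G|\le\omega$ and $G(0)=G(\pi)=0$. The terms $\langle\nabla P(x),x\rangle$ cancel in $G''(0)$, which is therefore the left-hand side of the claim. The even part of $G$ is $q(\cos\varphi)$ for a polynomial $q$ of degree at most $p$, with $|q|\le\omega$ on $[-1,1]$ and $q(\pm1)=0$. Since $G''(0)=-q'(1)$, Lemma \ref{lem:schur} applies.
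\end{proof}

\subsection{Positive quartic tensors}
\begin{Lem}\label{lem:positive}
Let $T$ be a positive quartic tensor, and let $u,v$ be unit vectors. Then $T(u,u,v,v)\ge0$. If $u\perp v$, then also $T(u,u,v,v)\le\frac12\|T\|_\inj$.
\end{Lem}
\begin{proof}
Testing positivity on $u\otimes v$ gives $T(u,u,v,v)\ge0$, by symmetry. Testing it on $u\otimes u-v\otimes v$ gives $T(u)+T(v)\ge2T(u,u,v,v)$. If $u\perp v$, it follows that
\[
16\,T(u,u,v,v)\le2T(u)+2T(v)+12\,T(u,u,v,v)=T(u+v)+T(u-v)\le8\|T\|_\inj.\qedhere
\]
\end{proof}
Since $\nabla^2T(x)=12\,T(x,x,\cdot,\cdot)$, we obtain
\begin{equation}\label{eq:positive}
0\preceq\Pi_x\nabla^2T(x)\Pi_x\preceq6\|T\|_*I\qquad\text{for all }x\in\DC .
\end{equation}

\section{A Bochner identity with square-root rates}\label{sec:bochner}
In this section $H$ is arbitrary, and $\EE$ denotes expectation under $\mu\propto e^H$. To a function $\psi:\DC\to\RR$ we attach
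\begin{equation}\label{eq:w}
w_i(x)=e^{-x_ih_i(x)}\partial_i\psi(x),\qquad F(x)=\langle x,w(x)\rangle,\qquad W=\EE|w|^2 .
\end{equation}
Up to a constant factor, $F$ is the result of applying to $\psi$ the generator of the dynamics that jumps from $x$ to a neighbor $x'$ at rate $\sqrt{\mu(x')/\mu(x)}$. The second formula in \eqref{eq:w} is what will make the radial direction harmless.

\subsection{Reduction to an estimate on \texorpdfstring{$F$}{F}}
The following is the usual duality step of the Bochner method. Although $F$ comes from the auxiliary dynamics, the conclusion concerns Glauber dynamics.

\begin{Lem}\label{lem:dual}
If $\EE F^2\ge\gamma W$ for every $\psi$, then $\gap(\mu)\ge\gamma$.
\end{Lem}
\begin{proof}
We may assume $\gamma>0$. Given the other coordinates, $x_i=s$ has probability $e^{sh_i}/(2\cosh h_i)$. Hence, for every $f$,
\[
\EE[fF]=\sum_i\EE\big[\sech(h_i)\,\partial_if\,\partial_i\psi\big],\qquad W=\sum_i\EE(\partial_i\psi)^2 .
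\]
By the first identity, $\psi\mapsto F$ is self-adjoint on $L^2(\mu)$ and its kernel consists of the constants. Every $f$ of mean zero is therefore equal to $F$ for some $\psi$. For that $\psi$, Cauchy-Schwarz gives
\[
\var_\mu(f)=\EE[fF]\le\sqrt{\cE_\mu(f)\,W}\le\sqrt{\cE_\mu(f)\var_\mu(f)/\gamma}.\qedhere
\]
\end{proof}

\subsection{The two-spin computation}
For $i\ne j$, let $\EE_{ij}$ denote conditional expectation given all coordinates except $x_i,x_j$.

\begin{Lem}\label{lem:two}
For $i\ne j$ there is a function $\rho_{ij}\ge0$, not depending on $x_i,x_j$, such that
\begin{align}
\EE_{ij}\big[(x_ix_j+\tanh J_{ij})\,w_iw_j\big]&=\rho_{ij},\label{eq:even}\\
\big|\EE_{ij}[x_iw_iw_j]\big|&\le2\cosh^2(J_{ij})\Big(\rho_{ij}+\sqrt{\rho_{ij}\,\EE_{ij}w_i^2}+|J_{ij}|\sqrt{\rho_{ij}\,\EE_{ij}w_j^2}\Big).\label{eq:odd}
\end{align}
\end{Lem}
\begin{proof}
Fix the other coordinates, and write $s=x_i$, $t=x_j$, $J=J_{ij}$, $c=\cosh J$, $\theta=\tanh J$. For some $a,b\in\RR$ and $Z>0$, the conditional law of $(s,t)$ is $e^{as+bt+Jst}/(4Z)$, and $h_i=a+Jt$, $h_j=b+Js$. Also $\partial_i\psi=\alpha+\kappa t$ and $\partial_j\psi=\alpha'+\kappa s$, with the same coefficient $\kappa=\partial_i\partial_j\psi$. The fields $a,b$ cancel when we multiply the conditional law by $w_iw_j$, and the product is
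\[
\frac1{4Z}e^{-Jst}(\alpha+\kappa t)(\alpha'+\kappa s)=\frac c{4Z}(1-\theta st)\big(\alpha\alpha'+\alpha\kappa s+\alpha'\kappa t+\kappa^2st\big).
\]
Summing over $s,t$ against $1$, $st$ and $s$ gives
\[
\EE_{ij}[w_iw_j]=\tfrac cZ(\alpha\alpha'-\theta\kappa^2),\qquad
\EE_{ij}[st\,w_iw_j]=\tfrac cZ(\kappa^2-\theta\alpha\alpha'),\qquad
\EE_{ij}[s\,w_iw_j]=\tfrac cZ\kappa(\alpha-\theta\alpha').
\]
The first two formulas yield \eqref{eq:even}, with $\rho_{ij}=c(1-\theta^2)\kappa^2/Z=\kappa^2/(cZ)$.

For \eqref{eq:odd}, choose $t_0\in\{-1,1\}$ with $bt_0\ge0$. Then
\[
\EE_{ij}w_i^2=\frac1{2Z}\sum_{t=\pm1}e^{bt}\cosh(a+Jt)(\alpha+\kappa t)^2\ge\frac{(\alpha+\kappa t_0)^2}{2Z}.
\]
Since $|\kappa|/\sqrt Z=\sqrt{c\rho_{ij}}$, this gives $|\alpha|/\sqrt Z\le\sqrt{2\EE_{ij}w_i^2}+\sqrt{c\rho_{ij}}$. The same bound holds for $\alpha'$, with $w_j$ in place of $w_i$. Substitute these into the third formula, and use $c\ge1$ and $|\theta|\le\min\{1,|J|\}$.
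\end{proof}

Expanding $F^2=|w|^2+\sum_{i\ne j}x_ix_jw_iw_j$ and applying \eqref{eq:even}, we arrive at the identity
\begin{equation}\label{eq:bochner}
\EE F^2=W-\EE\langle w,\Th(J)w\rangle+R,\qquad R:=\sum_{i\ne j}\EE\rho_{ij}\ge0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:general}}
Since $|\tanh y-y|\le|y|^3/3$, every symmetric matrix $M$ satisfies
\begin{equation}\label{eq:cubic}
\Th(M)\preceq M^\circ+\tfrac13\,\mathrm{diag}\Big(\sum_{j\ne i}|M_{ij}|^3\Big)_{i\le n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The first inequality follows from \eqref{eq:bochner} and Lemma \ref{lem:dual}. For the second, let $\lambda=\max_x\|J(x)\|_\op$, which we may assume is at most $4/5$. Each row of $J$ has Euclidean norm at most $\lambda$. So \eqref{eq:cubic} gives $\lmax(\Th J)\le\lambda+\lambda^3/3\le\frac54\lambda$.
\end{proof}

We record another consequence of \eqref{eq:cubic}, which was observed in \cite{GSZ}.

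\begin{Lem}\label{lem:matrix}
If $0\preceq M\preceq\lambda I$ with $\lambda\le1$, then $\lmax(\Th M)\le\lambda$.
\end{Lem}
\begin{proof}
We have $\sum_j|M_{ij}|^3\le(M^2)_{ii}\le M_{ii}$, so \eqref{eq:cubic} gives $\Th(M)\preceq M$.
\end{proof}

\section{Spectral gap estimates}\label{sec:gap}

\subsection{From the cube to the sphere}
We now replace $J$ in Theorem \ref{thm:general} by the Hessian along the sphere. The two matrices need not be close in operator norm. They are close when tested on the vector fields \eqref{eq:w} and averaged, because the errors are absorbed by the terms $R$ and $\EE F^2$ in \eqref{eq:bochner}.

\begin{Prop}\label{prop:sphere}
For every $B_0>0$ there is a constant $C$ with the following property. Let $P$ be $B$-regular with $B\le B_0$, let $m:\DC\to[-B,B]$ be any function, and set
\[
M(x)=\Pi_x\big(\nabla^2P(x)-m(x)I\big)\Pi_x,\qquad\Lambda=\max_{x\in\DC}\lmax\big(\Th M(x)\big).
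\]
Then, for every $\ell\in\RR^n$, the measure $\mu\propto\exp(P(x)+\langle\ell,x\rangle)$ satisfies
\[
\gap(\mu)\ge1-\Lambda-CBn^{-1/2}.
\]
\end{Prop}

\begin{proof}
We may assume $B>0$. Put $\eps=B/\sqrt n$ and $D=\nabla^2P(x)$. Implicit constants depend only on $B_0$.

\emph{Step 1: Taylor expansion.} For $i\ne j$, let $z$ be $x$ with its $i$-th and $j$-th coordinates set to zero. Then
\[
D_{ij}=P_{ij}(z+x_ie_i+x_je_j),\qquad J_{ij}=\frac14\int_{[-1,1]^2}P_{ij}(z+se_i+te_j)\,ds\,dt .
\]
In particular $|J_{ij}|\le B_0$. Expand $P_{ij}$ to second order at $z$. Fifth derivatives of $P$ are bounded by $\eps/n$, so
\begin{equation}\label{eq:taylor}
D_{ij}-J_{ij}=x_iU_{ij}+x_jU_{ji}+x_ix_jV_{ij}+Y_{ij},
\end{equation}
where
\[
U_{ij}=P_{iij}(z),\qquad V_{ij}=P_{iijj}(z),\qquad Y_{ij}=\tfrac13\big(P_{iiij}(x)+P_{ijjj}(x)\big)+O(\eps/n).
\]
We give $U,V,Y$ zero diagonals. Note that $U_{ij}$ and $V_{ij}$ do not depend on $x_i,x_j$. Regularity gives
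\[
\sum_jP_{iij}(x)^2\le\eps^2,\qquad \sum_jP_{iiij}(x)^2\le\eps^2/n,\qquad U_{ij}=P_{iij}(x)+O(\eps/\sqrt n).
\]
Therefore, at every $x$ and for every $i$,
\begin{equation}\label{eq:sizes}
\sum_jU_{ij}^2\lesssim\eps^2,\qquad|V_{ij}|\le\eps/\sqrt n,\qquad\|Y\|_\HS\lesssim\eps .
\end{equation}
It follows that $|D_{ij}-J_{ij}|\lesssim\eps$ for $i\ne j$, and hence that
\begin{equation}\label{eq:rows}
\sum_jJ_{ij}^2\lesssim\|D\|_\op^2+n\eps^2\lesssim1 .
\end{equation}

\emph{Step 2: replacing $J$ by $D^\circ$.} By \eqref{eq:odd}, the bound $|U_{ij}|\lesssim\eps$ and the AM-GM inequality,
\[
\big|\EE[x_iU_{ij}w_iw_j]\big|\lesssim\EE\big[\eps\rho_{ij}+\eps^{-1}U_{ij}^2w_i^2+\eps J_{ij}^2w_j^2\big].
\]
By \eqref{eq:sizes} and \eqref{eq:rows}, the sum over $i\ne j$ is $O(\eps(W+R))$. Next, \eqref{eq:even} gives
\[
\big|\EE[x_ix_jV_{ij}w_iw_j]\big|\le\frac\eps{\sqrt n}\,\EE\big[\rho_{ij}+|J_{ij}||w_i||w_j|\big].
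\]
This sum is also $O(\eps(W+R))$, because $\sum_j|J_{ij}|\lesssim\sqrt n$. Finally, $|\langle w,Yw\rangle|\lesssim\eps|w|^2$. In view of \eqref{eq:taylor},
\begin{equation}\label{eq:step2}
\big|\EE\langle w,(D^\circ-J)w\rangle\big|\lesssim\eps(W+R).
\end{equation}

\emph{Step 3: replacing $D^\circ$ by $M^\circ$.} Let $A=D-m(x)I$, so that $A^\circ=D^\circ$ and $\|A\|_\op\le2B$. Then
\[
A-M=x\xi^\top+\xi x^\top,\qquad\text{where}\quad\xi=\frac1n\Pi_xAx+\frac{\langle x,Ax\rangle}{2n^2}\,x\quad\text{and}\quad|\xi|\le2\eps .
\]
Since $\langle x,w\rangle=F$,
\begin{equation}\label{eq:step3}
\big|\langle w,(D^\circ-M^\circ)w\rangle\big|=\Big|2F\langle\xi,w\rangle-2\sum_ix_i\xi_iw_i^2\Big|\lesssim\eps\big(F^2+|w|^2\big).
\end{equation}

\emph{Step 4: the nonlinear terms.} Steps 1 and 3 show that $|J_{ij}-M_{ij}|\lesssim\eps$ for $i\ne j$. The function $\phi(y)=\tanh y-y$ satisfies $|\phi'(y)|\le y^2$, so
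\[
|\phi(J_{ij})-\phi(M_{ij})|\lesssim\eps\big(J_{ij}^2+M_{ij}^2\big).
\]
By \eqref{eq:rows} and $\|M\|_\op\le2B_0$, these quantities have row sums $O(\eps)$. Thus
\begin{equation}\label{eq:step4}
\big\|(\Th J-J)-(\Th M-M^\circ)\big\|_\op\lesssim\eps .
\end{equation}

Inserting \eqref{eq:step2}, \eqref{eq:step3} and \eqref{eq:step4} into \eqref{eq:bochner}, we find a constant $C'$ such that
\[
\EE F^2\ge(1-\Lambda)W+R-C'\eps\big(W+R+\EE F^2\big).
\]
Here $\Lambda\ge0$, since $\Th M$ has trace zero. If $C'\eps>1$, the proposition is trivial with $C=2C'$. Otherwise we can drop $R$, and obtain
\[
\EE F^2\ge\frac{1-\Lambda-C'\eps}{1+C'\eps}\,W\ge(1-\Lambda-2C'\eps)W .
\]
Lemma \ref{lem:dual} completes the proof.
\end{proof}

\subsection{Spectral gaps for polynomial potentials}
We prove Theorem \ref{thm:main}(i) in a form that also covers mixtures of different degrees.

\begin{Thm}\label{thm:poly}
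Let $P$ be a polynomial of degree at most $p$ whose values on the sphere of radius $\sqrt n$ lie in an interval of length $\omega n$. For every $\ell$, the measure $\mu\propto\exp(P(x)+\langle\ell,x\rangle)$ satisfies
\[
\gap(\mu)\ge1-\tfrac12\big(K_p+C_pn^{-1/2}\big)\,\omega .
\]
\end{Thm}
\begin{proof}
We may assume $K_p\omega\le2$. After subtracting a constant, $|P|\le\omega n/2$ on the sphere, and the even and odd parts of $P$ obey the same bound. Multiplying monomials by powers of $|x|^2/n$ does not change $P$ on the sphere. So we may assume $P=T+T'$, where $T$ and $T'$ are homogeneous of degrees $p$ and $p-1$, and $\|T\|_*,\|T'\|_*\le\omega/2$. Then $P$ is $p^5\omega$-regular.

Let $m(x)$ be the minimum of $\langle v,\nabla^2P(x)v\rangle$ over unit vectors $v\perp x$. By Lemma \ref{lem:width}, the matrices in Proposition \ref{prop:sphere} satisfy $0\preceq M(x)\preceq\frac12K_p\omega I$. Lemma \ref{lem:matrix} gives $\Lambda\le\frac12K_p\omega$, and the proposition applies with $B_0=p^5$.
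\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Theorem \ref{thm:poly} with $\omega=2\|T\|_*$. For part (ii) we may assume $6\|T\|_*\le1$. Apply Proposition \ref{prop:sphere} with $P=T$ and $m=0$. By \eqref{eq:positive} and Lemma \ref{lem:matrix}, $\Lambda\le6\|T\|_*$. This gives the constant $6+C_4n^{-1/2}$. The constant $54$ is obtained in Appendix \ref{sec:small}.
\end{proof}

If a quartic form is only assumed to be non-negative, we may take $\omega=\|T\|_*$ in Theorem \ref{thm:poly}. The leading constant is then $4+4\sqrt2<9.66$.

\subsection{Spin glasses}
\begin{proof}[Proof of Corollary \ref{cor:glass}]
A standard net argument shows that, with probability tending to one, $\|T\|_*$ is bounded by a constant depending on $p$ and $\beta$. By Proposition \ref{prop:sphere} with $m=0$, it remains to bound $\Lambda$.

Fix $x\in\DC$, and put $M=\Pi_x\nabla^2T(x)\Pi_x$ and $\sigma=\beta\sqrt{p(p-1)}$. Suppose first that the sum in \eqref{eq:glass} runs over all tuples. The law of $T$ is then rotation invariant. Computing at the point $\sqrt n\,e_n$ shows that $M$, restricted to $x^\perp$, is a GOE matrix with variance $\sigma^2/n$ off the diagonal and $2\sigma^2/n$ on it. Hence $\EE\lmax(M)\le2\sigma+o(1)$, and the linear map $g\mapsto M$ has norm at most $\sigma\sqrt{2/n}$ into the Hilbert-Schmidt norm. Restricting the sum to distinct indices replaces $M$ by a conditional expectation, and composes this map with a coordinate projection. So both bounds persist.

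By \eqref{eq:cubic},
\[
\lmax(\Th M)\le\lmax(M)+\max_i|M_{ii}|+\tfrac n3\max_{i,j}|M_{ij}|^3 .
\]
The entries of $M$ are centered Gaussians of variance at most $2\sigma^2/n$. Therefore $\EE\lmax(\Th M)\le2\sigma+o(1)$, uniformly in $x$. The map $M\mapsto\lmax(\Th M)$ is $1$-Lipschitz for the Hilbert-Schmidt norm, so Gaussian concentration gives
\[
\PP\big(\lmax(\Th M)\ge2\sigma+o(1)+t\big)\le e^{-nt^2/(4\sigma^2)} .
\]
Take $t=2\sigma\sqrt{\log2}+\delta/2$ and a union bound over the $2^n$ choices of $x$.
\end{proof}

\section{Curie-Weiss models inside tensor models}\label{sec:CW}
Each extremal example is a quadratic Curie-Weiss model, possibly with a quartic correction, on a small block of spins. The remaining spins serve to amplify its coupling. We first recall the standard estimates for the block.

\begin{Lem}\label{lem:CW}
Let $k\to\infty$ through odd integers. Put $y=k^{-1/2}\sum_{i\le k}x_i$, and let $\nu\propto\exp(\frac12\vartheta y^2+\eta y^4)$ on $\mathcal C_k$. Suppose that $\vartheta=\vartheta(k)\to\vartheta_0>0$ and $0\le\eta=\eta(k)\le1$.
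\begin{enumerate}
\item[(a)] If $\vartheta_0<1$ and $\eta k^2\to0$, then $\limsup\gap(\nu)\le1-\vartheta_0$.
\item[(b)] If $\vartheta_0>1$, then $\gap(\nu)\le e^{-ck}$ for some $c>0$ and all large $k$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\EE_0$ denote expectation under the uniform measure.

(a) The quartic term tends to zero uniformly, and $\cE_\nu(y)\le1$. Since $\EE_0e^{ty}\le e^{t^2/2}$, averaging over a Gaussian $t$ gives $\EE_0e^{\vartheta y^2/2}\le(1-\vartheta)^{-1/2}$. The central limit theorem and Fatou's lemma give $\liminf\EE_0[y^2e^{\vartheta y^2/2}]\ge(1-\vartheta_0)^{-3/2}$. Hence $\liminf\var_\nu(y)\ge(1-\vartheta_0)^{-1}$.

(b) The function $f=\mathrm{sign}(y)$ has variance one. Its conditional variances are at most one, and vanish unless $y^2=1/k$. Thus
\[
\cE_\nu(f)\le k\,\nu(y^2=1/k)\le k\,e^{\vartheta/2+1}\big/\,\EE_0e^{\vartheta y^2/2}.
\]
Apply the Gibbs variational principle with independent spins of mean $t$. It gives
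\[
\log\EE_0e^{\vartheta y^2/2}\ge k\big((\vartheta-1)t^2/2-O(t^4)\big),
\]
which grows linearly in $k$ for a small fixed $t>0$.
\end{proof}

For odd $k<n$ and $x\in\RR^n$, define
\[
y=\frac1{\sqrt k}\sum_{i\le k}x_i,\qquad b^2=\sum_{i\le k}x_i^2,\qquad a_0^2=\sum_{i>k}x_i^2,\qquad a_1=\frac1{\sqrt{n-k}}\sum_{i>k}x_i .
\]
Then $y^2\le b^2$, and $a^2+b^2\le|x|^2$ for both $a=a_0$ and $a=a_1$. Our tensors will be polynomials in $y,b^2$ and one of $a_0^2,a_1$. Let $\nu$ be the measure on $\mathcal C_k$ whose potential is obtained from $T$ by substituting $a=\sqrt{n-k}$.

If $T$ uses $a_0^2$, then $\mu_{T,0}$ is the product of $\nu$ and a uniform measure, so $\gap(\mu_{T,0})\le\gap(\nu)$. If $T$ uses $a_1$, take $\ell=L\sum_{i>k}e_i$ and let $L\to\infty$. The last $n-k$ spins then freeze at $+1$. For any function of the first $k$ spins, the variance and the Dirichlet form converge to those under $\nu$. So in this case $\inf_\ell\gap(\mu_{T,\ell})\le\gap(\nu)$.

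\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lower bound on $\Gamma_n$ is Theorem \ref{thm:main}. For the upper bounds we give one construction for each class.

\emph{Symmetric tensors.} Write $q_p(t)=(1-t^2)r(t)$. The polynomial $r$ has degree $p-2$ and the parity of $p$, so $r(t)=\sum_jr_jt^{p-2-2j}$. Moreover $r(1)=-q_p'(1)/2=K_p/4$. Take $a=a_0$ for even $p$ and $a=a_1$ for odd $p$, and set
\[
T(x)=\beta n^{1-p/2}\,(2y^2-b^2)\sum_jr_j\,a^{p-2-2j}(a^2+b^2)^j .
\]
This is a homogeneous polynomial of degree $p$ in $x$. Since $|2y^2-b^2|\le b^2$,
\[
|T(x)|\le\beta n^{1-p/2}(a^2+b^2)^{p/2}\,\Big|q_p\Big(\frac a{\sqrt{a^2+b^2}}\Big)\Big|\le\beta n^{1-p/2}|x|^p ,
\]
so $\|T\|_*\le\beta$. Substituting $a=\sqrt{n-k}$ and $b^2=k$, we see that $\nu$ is as in Lemma \ref{lem:CW}, with
\[
\vartheta=4\beta\,r\big(\sqrt{1-k/n}\big),\qquad\eta=0 .
\]

\emph{Positive quartic tensors.} Take $a=a_1$ and
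\[
T(x)=\frac\beta{4n}\big((a+y)^4+(a-y)^4\big)=\frac\beta{2n}\big(a^4+6a^2y^2+y^4\big).
\]
This tensor is positive, being a sum of fourth powers of linear forms. Since $a^4+6a^2y^2+y^4\le2(a^2+y^2)^2$, we have $\|T\|_*\le\beta$. Here
\[
\vartheta=6\beta(1-k/n),\qquad\eta=\beta/(2n).
\]

In both constructions, $\vartheta$ is a continuous function of $k/n$ that equals $K\beta$ at zero. If $K\beta<1$, take $k\sim n^{1/4}$ and apply Lemma \ref{lem:CW}(a). If $K\beta>1$, take $k\sim\delta n$ with $\delta>0$ small, and apply Lemma \ref{lem:CW}(b). For even $p$ the first construction uses $a_0^2$, and so needs no field.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zerofield}]
Take $a=a_0$ and
\[
T(x)=\frac{(\sqrt3-1)\beta}n\big(y^4+2\sqrt3\,a^2y^2+a^4\big).
\]
The bracket equals $\EE\big(y+3^{-1/4}\sum_{i>k}G_ix_i\big)^4$, where the $G_i$ are independent standard Gaussians. Hence $T$ is positive. The bracket is also at most $\frac{1+\sqrt3}2(a^2+y^2)^2$, so $\|T\|_*\le\beta$. The measure $\nu$ has
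\[
\vartheta=(12-4\sqrt3)\,\beta\,(1-k/n),\qquad\eta=(\sqrt3-1)\beta/n .
\]
Apply Lemma \ref{lem:CW}(b) with $k\sim\delta n$ and $\delta>0$ small.
\end{proof}

\appendix
\section{Positive quartic tensors in every dimension}\label{sec:small}
Let $T$ be a positive quartic tensor with $\beta=\|T\|_*\le1/54$. We show that $\lmax(\Th J(x))\le54\beta$ for all $x\in\DC$. By Theorem \ref{thm:general}, this completes the proof of Theorem \ref{thm:main}(ii).

For $z\in[-1,1]^n$ we have $0\preceq\nabla^2T(z)\preceq12\beta I$, so the off-diagonal entries of $\nabla^2T(z)$ are at most $6\beta$ in absolute value. Since $J_{ij}$ is an average of such entries, $|J_{ij}|\le6\beta$. This settles the case $n\le10$.

Let $n\ge11$ and $D=\nabla^2T(x)$. For a quartic form the expansion \eqref{eq:taylor} is exact, with $V_{ij}=24T_{iijj}$ and $Y_{ij}=8(T_{iiij}+T_{ijjj})$. For $i\ne j$ put $U'_{ij}=U_{ij}+x_jV_{ij}=24\,T(x-x_ie_i,e_j,e_i,e_i)$, and let $U'_{ii}=0$. Then
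\[
J_{ij}=D_{ij}-x_iU'_{ij}-x_jU'_{ji}+x_ix_jV_{ij}-Y_{ij}\qquad(i\ne j).
\]
By Lemma \ref{lem:positive}, the bilinear form $T(\cdot,\cdot,e_i,e_i)$ has norm at most $\beta/(2n)$ on $e_i^\perp$. Hence each row of $U'$ has norm at most $12\beta/\sqrt n$, so $\|U'\|_\HS\le12\beta$. For the same reason $|V_{ij}|\le12\beta/n$. Also $\sum_jT_{iiij}^2\le(\beta/n)^2$, so $\|Y\|_\HS\le16\beta/\sqrt n$. Together with $D^\circ\preceq D\preceq12\beta I$, these bounds give
\[
\lmax(J)\le\Big(48+\frac{16}{\sqrt n}\Big)\beta\le53\beta,\qquad
\Big(\sum_jJ_{ij}^2\Big)^{1/2}\le\Big(24+\frac{40}{\sqrt n}\Big)\beta\le37\beta .
\]
Finally, \eqref{eq:cubic} yields $\lmax(\Th J)\le53\beta+2\beta(37\beta)^2\le54\beta$.

\end{document}
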